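# Sharp geometry-independent criteria for amplitude death in coupled complex Ginzburg–Landau systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Amplitude death is the decay to zero of some of a set of competing wavefunctions. The available criteria for coupled complex Ginzburg–Landau equations are local and rest on a single-mode reduction. For cubic kinetics with cross-phase modulation parameters $\alpha_1,\alpha_2$, they predict death of the first wavefunction when $\alpha_1>1$. We determine when the full partial differential equations produce this death from generic initial data on every bounded domain. In two or three dimensions, for positive $\alpha_1,\alpha_2\neq1$, it happens if and only if $\alpha_1\ge2$, $\alpha_2<1$, and the linear and nonlinear dispersion ratios are equal. The sufficient condition extends to $N$ wavefunctions with polynomial potential kinetics, of which $N-1$ die exponentially. The obstructions extend to general smooth kinetics. In particular, when the dispersion ratios differ, there is a domain on which both wavefunctions survive for an open set of data, however strong the cross-phase modulation.

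## I. Introduction

Systems of complex Ginzburg–Landau (GL) equations describe competing oscillatory fields, such as counter-propagating waves or the two polarizations of a laser [1,2]. Each field depletes the gain of the other through cross-phase modulation (XPM), and one of them may be driven to zero.

Van Gorder, Krause and Kwiecinski [3] studied this amplitude death in the system

$$
\begin{aligned}
u_t&=(\epsilon+i\hat\epsilon)u+(a+i\hat a)\nabla^2u-(b+i\hat b)f(|u|^2,|v|^2)u,\\
v_t&=(\epsilon+i\hat\epsilon)v+(a+i\hat a)\nabla^2v-(b+i\hat b)g(|u|^2,|v|^2)v,
\end{aligned}
$$

with $\epsilon,a,b>0$. Rescaling space and time, absorbing $b/\epsilon$ into $f$ and $g$, and passing to a rotating frame gives

$$
u_t=p(\nabla^2+1)u-qfu,\qquad v_t=p(\nabla^2+1)v-qgv. \tag{1}
$$

Here $p=1+ic_1$ and $q=1+ic_2$, with dispersion ratios $c_1=\hat a/a$ and $c_2=\hat b/b$. Write $A=|u|^2$, $B=|v|^2$, and define $B_*$ by $g(0,B_*)=1$. The criterion of [3] for death of $u$ is

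$$
f(0,B_*)>1. \tag{2}
$$

It is derived by keeping one Fourier mode in each field and setting both wavenumbers to zero. The same method was applied to saturable kinetics in [4].

Spatial structure is known to matter. The linear stability of plane waves in coupled GL equations was analyzed in [5], and Sakaguchi found that chaos shifts the transition between one-wave and two-wave states (see Sec. 1.2.3 of [2]). Scalar GL equations have stable winding states on suitable domains [6]. Strongly competing species can coexist in dumbbell domains by occupying different chambers [7,8], a mechanism that requires each species to be able to exclude the other locally. To our knowledge, it has not been determined which coefficients in (1) force a given wavefunction to die.

We address that question for the full equations. We call death of $u$ *universal* if $u\to0$ for generic initial data on every bounded domain with no-flux boundary conditions. The relevant comparison turns out to be between $f$ and

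$$
h=g+Bg_B .
$$

Assuming (2), we show that universal death requires

$$
c_1=c_2\quad\text{and}\quad f(0,B)\ge h(0,B)\ \text{ for } 0\le B\le B_*. \tag{3}
$$

We also show that (3) is sufficient for a class of kinetics with a potential. For cubic kinetics, $f=A+\alpha_1B$ and $g=\alpha_2A+B$, this gives an exact classification off the lines $\alpha_j=1$, and the threshold for $\alpha_1$ is $2$ rather than $1$.

The criteria are derived in Sec. II. In Sec. III we apply them to cubic, cubic-quintic and saturable kinetics. Sec. IV discusses their scope.

## II. Criteria for amplitude death

We assume that $f,g$ are smooth on $[0,\infty)^2$ and vanish at the origin, that $B_*$ exists, and that

$$
f_A(0,0)>0,\qquad f(0,B)>0\ \ (B>0),\qquad g_B(0,B)>0\ \ (B\ge0). \tag{4}
$$

A *domain* is a bounded connected Lipschitz open set in $\mathbb R^m$, $m\le3$, with no-flux conditions. We write $\|\cdot\|$ for the $L^2$ norm. A property holds for *generic* data if it holds outside a subset of $H^1$ that is both meagre and null for every nondegenerate Gaussian measure.

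### A. Amplitude death of all but one wavefunction

Let $c_1=c_2$. On a domain or a flat torus of dimension $m\le3$, consider

$$
\partial_t\psi_j=p\left[(\nabla^2+1)\psi_j-f_j(I)\psi_j\right],\qquad I=(|\psi_1|^2,\dots,|\psi_N|^2). \tag{5}
$$

We call the kinetics *potential* if:

- the $f_j$ are polynomials, of degree one when $m=3$, with $f_j(0)=0$;
- on $[0,\infty)^N$ they are nondecreasing in every argument, and $\partial_jf_j>0$;
- $w_jf_j=\partial_jW$ for some constants $w_j>0$ and a polynomial $W$ with $W(0)=0$.

Put $h=f_N+I_N\partial_Nf_N$, and define $B_*$ by $f_N(0,\dots,0,B_*)=1$. We assume potential kinetics and, for every $j<N$,

$$
f_j(I)>h(I)\quad\text{whenever } I_j>0 \text{ and } I_N\le B_*. \tag{6}
$$

*Every solution converges.* Use the real inner product $\langle\xi,\eta\rangle=\mathrm{Re}\sum_jw_j\int\xi_j\bar\eta_j$ and the energy

$$
E=\frac12\int\Big[\sum_jw_j\big(|\nabla\psi_j|^2-|\psi_j|^2\big)+W(I)\Big].
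$$

Then (5) reads $\psi_t=-pE'(\psi)$, so $dE/dt=-\|E'\|^2$ and $\|\psi_t\|=|p|\,\|E'\|$. Since $W$ grows superlinearly, $E$ controls the $H^1$ norm. The nonlinearity is a continuous polynomial map from $H^1$ to $L^2$. Hence (5) generates a smooth global semiflow on $H^1$ with precompact orbits, whose limit points are stationary [9].

The Łojasiewicz–Simon inequality [10] states that an analytic functional with Fredholm Hessian at a critical point $\psi_*$ satisfies

$$
|E(\psi)-E(\psi_*)|^{1-\vartheta}\le C\|E'(\psi)\|_{(H^1)^*}
$$

near $\psi_*$, for some $\vartheta\in(0,1/2]$. It applies here because the Hessian is a compact perturbation of $1-\nabla^2$. Near a limit point it gives

$$
\|\psi_t\|\le-C\frac{d}{dt}\big(E-E(\psi_*)\big)^{\vartheta}.
$$

This bound on the length of the orbit, together with precompactness, implies convergence in $H^1$ to a single stationary state.

*Stable states contain only the last wavefunction.* Let $\psi$ be stationary, with Hessian $\mathcal H=E''(\psi)$ and quadratic form $Q(\eta)=\langle\mathcal H\eta,\eta\rangle$. Test the $N$th equation with $(1-\sqrt{B_*}/|\psi_N|)_+\psi_N$. The gradient term is nonnegative, and $f_N>1$ wherever $I_N>B_*$. Therefore $I_N\le B_*$.

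For a perturbation $\eta$ of the last component alone,

$$
\frac{Q(\eta e_N)}{w_N}=\mathcal T[\eta]+\mathrm{Re}\int\partial_Nf_N\,\bar\psi_N^2\eta^2,\qquad
\mathcal T[\eta]=\int\left[|\nabla\eta|^2+(h-1)|\eta|^2\right].
$$

The term containing $\eta^2$ changes sign under $\eta\mapsto i\eta$, so

$$
Q(\eta e_N)+Q(i\eta e_N)=2w_N\mathcal T[\eta]. \tag{7}
$$

Suppose $Q\ge0$. Then $\mathcal T\ge0$. Now take the competing wavefunction $\psi_j$ itself as the perturbation. Its stationary equation gives

$$
0\le\mathcal T[\psi_j]=\int(h-f_j)|\psi_j|^2 .
$$

By (6), $\psi_j\equiv0$ for all $j<N$. Moreover $\psi_N\not\equiv0$, since otherwise $\mathcal T[1]<0$.

The form $\mathcal T$ is in fact coercive. If it were not, its lowest eigenvalue would be zero, with a positive eigenfunction $\phi$. By (7), $Q(\phi e_N)=0$, and hence $\mathcal H(\phi e_N)=0$. The last component of this equation is $\partial_Nf_N\,\psi_N^2\phi=0$, which is impossible.

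Consider a solution converging to this state. At the limit $f_j\ge h$ by continuity, and $f_j(I(t))$ converges in $L^3$. Coercivity therefore gives, for some $c>0$ and all large $t$,

$$
\frac12\frac{d}{dt}\|\psi_j\|^2=-\int\left[|\nabla\psi_j|^2+(f_j-1)|\psi_j|^2\right]\le-c\|\psi_j\|^2,\qquad j<N .
$$

*Generic solutions avoid the other stationary states.* We adapt the usual centre-stable manifold argument [9,11]. Suppose that $Q$ takes negative values at a stationary state, and let $-\lambda$ be the largest negative eigenvalue of $\mathcal H$. Along the linearized flow $\eta_t=-p\mathcal H\eta$,

$$
\frac{d}{dt}Q(\eta)=-2\|\mathcal H\eta\|^2\le2\lambda Q(\eta).
$$

A perturbation with $Q(\eta)<0$ thus grows exponentially. Let $S$ be the time-one map of (5). Its derivative at this state is compact and has spectral radius greater than one.

Take an invariant splitting $H^1=X_+\oplus X_-$, with $X_+\ne0$, and adapted norms. We can arrange that the derivative expands $X_+$ by at least $r_+$ and has norm at most $r_-$ on $X_-$, where $r_+>\max(1,r_-)$. Let $\mathcal C$ be the open cone in which the $X_+$ part has larger norm than the $X_-$ part.

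On a small closed ball about the state, $S$ keeps differences that lie in $\mathcal C$ within $\mathcal C$, and expands their $X_+$ parts by a fixed factor. Let $\mathcal W$ be the closed set of points whose iterates all remain in that ball. It follows that no two points of $\mathcal W$ differ by an element of $\mathcal C$. The interiors of countably many such balls cover all the unstable states. It is therefore enough to show that each set $S^{-n}\mathcal W$ is meagre and Gaussian null.

We need backward uniqueness, for which we recall the Dirichlet quotient argument [12]. Let $\xi_t=p\nabla^2\xi+F$ with $\|F\|\le C\|\xi\|_{H^1}$. Then $\Lambda=\|\nabla\xi\|^2/\|\xi\|^2$ satisfies

$$
\tfrac12\Lambda'\|\xi\|^2=-\|(\nabla^2+\Lambda)\xi\|^2-\langle(\nabla^2+\Lambda)\xi,F\rangle\le\tfrac14\|F\|^2. \tag{8}
$$

Thus $\Lambda'\le C(1+\Lambda)$ and $(\log\|\xi\|)'\ge-C(1+\Lambda)$. A nonzero solution cannot reach zero in finite time. The same holds with $\bar p$ in place of $p$.

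Along any solution of (5), the zeroth-order coefficients of the linearized equation are bounded in $L^3$. So (8) applies to the adjoint equation, and the linearized propagator $U(t,s)$ has dense range in $L^2$. For $s<n$, $U(n,s)$ is bounded from $L^2$ to $H^1$. The $H^1$ closure of $U(n,0)H^1$ therefore contains $U(n,s)y$ for every $y\in H^1$. Letting $s\uparrow n$ shows that it contains $y$. Hence $DS^n$ has dense range in $H^1$.

Given $x_0$, we can thus choose $e$, from any prescribed dense subspace, with $DS^n(x_0)e\in\mathcal C$. By continuity of $DS^n$, we have $S^n(x+se)-S^n(x)\in\mathcal C$ whenever $x$ and $x+se$ are distinct and close to $x_0$. Near $x_0$, the closed set $S^{-n}\mathcal W$ then meets each line parallel to $e$ at most once, so it is nowhere dense. For a nondegenerate Gaussian measure, choose $e$ in the Cameron–Martin space. The conditional measures on these lines have no atoms, so the set is locally null, and hence null. We have proved the following.

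**Theorem 1.** *For potential kinetics satisfying (6), on any domain or flat torus of dimension at most three, the solution of (5) with generic data converges in $H^1$ to a stationary state $(0,\dots,0,v)$ with $v\not\equiv0$. The wavefunctions $\psi_1,\dots,\psi_{N-1}$ decay exponentially in $L^2$.*

### B. From networks to domains

To obtain necessary conditions we construct domains on which $u$ survives. We use chambers joined by thin channels, following the idea of Hale and Vegas [13] and Morita [14]. We prove the version that we need, which allows arbitrary $c_1,c_2$ and kinetics.

A *network* is a finite connected graph with vertex volumes $V_j>0$ and edge conductances $\kappa_{jk}=\kappa_{kj}>0$. On it, replace $\nabla^2$ in (1) by

$$
(\Delta x)_j=\sum_kr_{jk}(x_k-x_j),\qquad r_{jk}=\kappa_{jk}/V_j .
$$

We call $r_{jk}$ the rate from $j$ to $k$.

A *trap* for this ODE is a nonempty bounded open set $O$, together with a time $T\ge2$, with two properties. The time-$T$ map sends $\bar O$ into $O$, and the vectors $u$ and $v$ are nonzero along all orbits starting in $\bar O$. An asymptotically stable compact invariant set on which $u,v\ne0$ has a trap around it. Traps persist under small changes of the rates.

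Suppose that a planar network has a trap.

*The domain.* Draw the graph with straight edges. Around each vertex place a small convex polygon, with a side crossed perpendicularly by each incident edge. After multiplying all volumes and conductances by a common factor, we may take the areas to be $V_j$. Join neighbouring polygons by rectangular channels of length $\ell_{jk}$ and width $\delta\kappa_{jk}\ell_{jk}$. Call the result $D_\delta$, and take its product with $(0,1)$ if $m=3$.

We pose (1) on $\sqrt\delta\,D_\delta$. In the coordinates of $D_\delta$, the operator $1-\nabla^2$ becomes $\mathcal A=1-\delta^{-1}\nabla^2$, with form norm

$$
\|\psi\|_\delta^2=\|\psi\|^2+\delta^{-1}\|\nabla\psi\|^2 .
$$

*The linear flow.* Let $P\psi$ be the vector of chamber averages. Let $Jx$ equal $x_j$ on chamber $j$ and zero on the channels. Then $J$ is an isometry for the weights $V_j$, and $P=J^*$.

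By the trace embedding of $H^1$ into $L^4$ of the boundary, the average of $\psi$ over a channel mouth differs from the adjacent chamber average by at most

$$
C\delta^{-1/4}\|\nabla\psi\|\le C\delta^{1/4}\|\psi\|_\delta. \tag{9}
$$

Stretch a channel to unit width. The gradient and the mouth average of the stretched function are bounded by $C\|\psi\|_\delta$, so its $H^1$ norm is too. With the Poincaré and Sobolev inequalities in the chambers, this gives, uniformly in $\delta$,

$$
\|\psi-JP\psi\|\le C\delta^{1/2}\|\psi\|_\delta,\qquad \|\psi\|_{L^6}\le C\|\psi\|_\delta. \tag{10}
$$

For a symmetric Markov semigroup, the second inequality implies $\|e^{-t\mathcal A}\|_{L^2\to L^\infty}\le C_0t^{-3/4}$ ([15], Theorem 2.4.2), with $C_0$ independent of $\delta$. The same bound holds for $e^{-pt\mathcal A}$, because $e^{-ic_1t\mathcal A}$ is unitary. It also follows that $Y=\mathrm{dom}\,\mathcal A^{7/8}$ embeds in $L^\infty$. Thus (1) is locally well posed in $Y$ for any smooth kinetics.

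Test the equation $\mathcal A\psi=\phi$ with functions that are constant on chambers and affine along channels. The gradient term involves only mouth averages of $\psi$, so (9) yields

$$
(1-\Delta)P\psi=P\phi+O(\delta^{1/4}\|\phi\|).
$$

With (10), this gives $\|\mathcal A^{-1}-J(1-\Delta)^{-1}P\|\to0$. Both operators are self-adjoint with spectrum in $[0,1]$. Apply to them the continuous function $s\mapsto e^{-pt/s}$, with value zero at $s=0$. We obtain

$$
e_\delta(t):=\|e^{-pt\mathcal A}-Je^{-pt(1-\Delta)}P\|\to0\quad(\delta\to0),
$$

locally uniformly for $t>0$. Also $e_\delta\le2$.

*The nonlinear flow.* Write (1) as $\psi_t=-p\mathcal A\psi+F(\psi)$, where $\psi=(u,v)$. Note that $F(Jx)=JF(x)$. Let $K_0$ bound $\|Jx\|$, $\|Jx\|_\infty$ and $\|F(Jx)\|$ along all network orbits from $\bar O$. Fix $K>\max\{K_0,5C_0(K_0+1)\}$, and cut off $F$ smoothly outside $|\psi|\le K$, so that it is globally Lipschitz.

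Take data in

$$
\mathcal U=\{\psi_0:\ P\psi_0\in O,\ \|\psi_0\|<K_0+1\},
$$

and let $x(t)$ be the network orbit from $P\psi_0$. By Duhamel's formula, $d(t)=\|\psi(t)-Jx(t)\|$ satisfies

$$
d(t)\le(K_0+1)e_\delta(t)+K_0\int_0^te_\delta+C\int_0^td .
$$

Gronwall's inequality gives $d\to0$ uniformly on $[1,T+1]$, and uniformly over $\mathcal U$.

For small $\delta$, therefore, $\psi(T)\in\mathcal U$, and the estimate can be repeated indefinitely. For all $t\ge1$, the norms $\|u\|$ and $\|v\|$ are bounded away from zero, while $\|\psi\|$ and $\|F(\psi)\|$ are at most $K_0+1$. Duhamel's formula on $[t-1,t]$ then gives

$$
\|\psi(t)\|_\infty\le5C_0(K_0+1)<K\qquad(t\ge2).
$$

Consider the data in $\mathcal U\cap Y$ whose solutions also have sup norm below $K$ on $[0,2]$. They form an open subset of $Y$, which is nonempty because it contains $\psi(T)$. For these data the cutoff is never active. This proves the following.

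**Lemma.** *If a planar network has a trap, then for $m=2$ and for $m=3$ there are a domain and a nonempty open set of data in $Y$ whose solutions of (1) are global and bounded, with $\liminf_{t\to\infty}\|u\|>0$ and $\liminf_{t\to\infty}\|v\|>0$.*

If the condition $v\neq0$ is dropped from the definition of a trap, the conclusion for $u$ still holds. For polynomial kinetics, of degree one if $m=3$, the flow maps $H^1$ continuously into $Y$ at positive times. The data can then be taken from an open subset of $H^1$.

### C. Failure of amplitude death

We assume (2) and construct a planar network with a trap whenever (3) fails.

One-way couplings may be used in the construction. Divide the vertices into levels $0,1,2$. Multiply the volumes at level $j$ by $s^j$, and multiply each conductance by the smaller of the factors at its two ends. As $s\to0$, the influence of higher levels on lower levels vanishes, and all other rates stay fixed. A trap for the limiting system therefore gives a trap for a true network.

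*The reservoir.* Level 0 is a uniform cycle with $n=6$ vertices if $1+c_1c_2>0$, and a single edge with $n=2$ equal vertices otherwise. The eigenvalues of $-\Delta$ are

$$
\mu_l=\mu\,\frac{1-\cos(2\pi l/n)}{1-\cos(2\pi/n)},
$$

where $\mu>0$ will be small. There is a rotating wave

$$
u_j=0,\quad v_j=\rho e^{i\nu t+2\pi ij/n},\qquad g(0,\rho^2)=1-\mu,\quad \nu=(c_1-c_2)(1-\mu).
$$

Perturbations of $u$ have growth rates at most $1-f(0,\rho^2)$, which is negative by (2). Perturbations of $v$ in the pair of modes $1\pm l$ are governed by the matrix

$$
-\begin{pmatrix}pd_++qG&qG\\ \bar qG&\bar pd_-+\bar qG\end{pmatrix}. \tag{11}
$$

Here $d_\pm=\mu_{1\pm l}-\mu$, and $G=Bg_B(0,B)$ is evaluated at $B=\rho^2$. The trace is $-2G+O(\mu)$ and the determinant is $G(p\bar qd_++\bar pqd_-)+|p|^2d_+d_-$.

- For $l=0$, the eigenvalues are $-2G$ and the zero eigenvalue due to the phase.
- For $n=6$ and $l\neq0$, we have $d_++d_-=\mu_l$. The small eigenvalue has real part $-\frac12(1+c_1c_2)\mu_l+O(\mu^2)<0$.
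- For $n=2$ and $l=1$, we have $d_\pm=-\mu$. The trace is $2\mu-2G<0$, and the determinant is $|p|^2\mu^2-2(1+c_1c_2)G\mu>0$.

The wave is thus linearly stable up to phase.

*Driven vertices.* The vertices at level 2 are driven by this wave. With $v=e^{i\nu t}z$, they obey

$$
\dot u=pHu-qfu,\qquad \dot z=pHz-qgz-i\nu z+\text{a constant vector},
$$

where $H$ is the level-2 block of $\Delta+1$. At an equilibrium $(0,z)$, define

$$
M_u=pH-qf,\qquad
M_v=\begin{pmatrix}pH-qh&-qg_Bz^2\\-\bar qg_B\bar z^2&\bar pH-\bar qh+2i\nu\end{pmatrix},
$$

with functions of $z$ acting as diagonal matrices. The Jacobians in $u$ and in $(z,\bar z)$ are $M_u$ and $M_v-i\nu$. We call the equilibrium stable if all eigenvalues of $M_u$ and $M_v$ have negative real part.

*Unequal dispersion ratios: the centre.* Let $c_1\neq c_2$, so that $\nu\ne0$. At level 1 put a *ground* vertex, joined with rate 1 to each of two opposite reservoir vertices. Their inputs cancel, so the ground has the linearly stable state $u=v=0$.

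At level 2 put a *centre* $c$, joined to reservoir vertex 0 with rate $r$ and also to the ground. We always adjust its rate to the ground so that its rates sum to 2. Thus $H_{cc}=-1$. The equilibrium equation is

$$
(p+qg+i\nu)z=pr\rho .
$$

Any small value $B=|z|^2>0$ is attained with some $r<1$. The equilibrium is stable, since $M_u\to-p$ and $M_v\to\mathrm{diag}(-p,-\bar p+2i\nu)$ as $B\to0$.

For each of the two matrices, define the response at the centre by $\chi=-p(M^{-1})_{cc}$, using the upper block in the case of $M_v$. Put $Z=1/\chi$. With the centre alone at level 2,

$$
Z_u=1+\frac qpf,\qquad Z_v=1+\frac qph-\frac{|q|^2G^2}{p(\bar p+\bar qh-2i\nu)}, \tag{12}
$$

where $f,h,G$ are evaluated at $(0,B)$.

For small $B$, both numbers are close to 1. Their imaginary parts both have the sign of $c_2-c_1$, because $f,h>0$ and $G^2=o(h)$. They are also distinct. Indeed, equality would force $(p+2i\nu)/q$ to be real, whereas $c_1+2\nu-c_2=(c_1-c_2)(3-2\mu)\ne0$. Fix such a $B$.

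For real $\gamma$ we have

$$
\frac p{Z_u-\gamma}-\frac p{Z_v-\gamma}=\frac{p(Z_v-Z_u)}{(Z_u-\gamma)(Z_v-\gamma)} .
$$

As $\gamma$ runs from $0$ to $\infty$, each factor of the denominator turns through nearly $\pi$, and both turn in the same direction. Hence for some $\gamma>0$,

$$
\mathrm{Re}\,\frac p{Z_u-\gamma}>\mathrm{Re}\,\frac p{Z_v-\gamma}. \tag{13}
$$

We next produce this shift by $\gamma$ without losing stability.

*Adding leaves.* Suppose that the level-2 network built so far has a stable equilibrium. Add a level-2 vertex $*$, called a *leaf*, joined only to the centre and the ground. This preserves planarity. Choose $r_{*c}=\tau$ and $r_{c*}=\sigma$, which fixes $V_*/V_c=\sigma/\tau$. Let the rate from $*$ to the ground be $1-\tau+\tau\sigma\theta$, where $\theta$ is real and $\tau>0$ is small. The new entries of $H$ are

$$
H_{c*}=\sigma,\qquad H_{*c}=\tau,\qquad H_{**}=-\tau\sigma\theta .
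$$

At $\tau=0$, the old equilibrium extends by $z_*=0$. The Jacobian in $(z,\bar z)$ gains the eigenvalues $\pm i\nu\neq0$, so it remains invertible. The equilibrium therefore continues smoothly in $(\tau,\theta)$, with $z_*=O(\tau)$. Row $*$ of $M_u$, and the upper row $*$ of $M_v$, act as

$$
x\mapsto p\tau(x_c-\sigma\theta x_*)+O(\tau^2|x|). \tag{14}
$$

At $\tau=0$ each matrix has a simple zero eigenvalue. Its left eigenvector is $e_*$, and its right eigenvector has $x_*=1$ and $x_c=\sigma\chi$, where $\chi$ is the old response. By (14), this eigenvalue continues as

$$
\lambda=\tau\sigma p(\chi-\theta)+O(\tau^2). \tag{15}
$$

The eigenvalue of $M_v$ near $2i\nu$ has the same real part as the one near zero, because the spectrum of $M_v-i\nu$ is closed under conjugation. All other eigenvalues stay in the left half-plane. Stability is therefore retained if $\theta>\max(|p\chi_u|,|p\chi_v|)$.

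To find the new response for such $\theta$, solve $Mx=-pe_c$ after dividing row (14) by $\tau$. The limiting system as $\tau\to0$ is nonsingular, and it gives $x_c=\sigma\theta x_*$ and $x_c=\chi(1+\sigma x_*)$. Hence

$$
Z_{\rm new}\to Z-1/\theta .
$$

This shift does not change $\mathrm{Im}\,Z$. Choose an integer $n_0$ so large that

$$
\theta=\frac{n_0}{\gamma}>\frac{2|p|}{\min(|\mathrm{Im}\,Z_u|,|\mathrm{Im}\,Z_v|)} .
$$

Put $\sigma=1/(n_0+1)$, so that the rate from the centre to the ground stays positive with up to $n_0+1$ leaves. Add $n_0$ leaves in turn, each with sufficiently small $\tau$. Every step preserves stability, and the total shift is as close to $\gamma$ as we wish. By (13), the resulting stable equilibrium satisfies

$$
\theta_0:=\mathrm{Re}(p\chi_u)>\mathrm{Re}(p\chi_v). \tag{16}
$$

*The last leaf.* Add one more leaf, this time with $\theta$ near $\theta_0$. By (15) and (16), for small $\tau$ a simple eigenvalue $\lambda$ of $M_u$ crosses the imaginary axis transversally at some $\theta=\theta_0+O(\tau)$. All other eigenvalues of $M_u$ and $M_v$ have negative real part there.

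Let $\phi$ and $\phi^\dagger$ be the right and left critical eigenvectors, normalized by $\phi_*=1$ and $\sum_j\phi_j^\dagger\phi_j=1$. On a centre manifold [16] that respects the phase symmetry of $u$, we have $u=y\phi+O(|y|^3)$, and $z$ is displaced by $|y|^2\zeta+O(|y|^4)$. Here $\zeta$ solves the stationary linearized $z$ equation with source $-qg_A|\phi_j|^2z_j$. The reduced equation is

$$
\dot y=\lambda y+\Gamma|y|^2y+O(|y|^5),\qquad
\Gamma=-q\sum_j\phi_j^\dagger\phi_j\left[f_A|\phi_j|^2+2f_B\,\mathrm{Re}(\bar z_j\zeta_j)\right].
$$

As $\tau\to0$, the vector $\zeta$ stays bounded, because the Jacobian in $(z,\bar z)$ is invertible at $\tau=0$. Also $\phi$ converges, $\phi^\dagger\to e_*$ and $z_*\to0$. Therefore

$$
\mathrm{Re}\,\Gamma\to-f_A(0,0)<0. \tag{17}
$$

The bifurcation is supercritical. It produces a rotating wave with $u\ne0$ that is linearly stable up to phase.

Now include the reservoir and the ground. In a frame rotating with both fields, we obtain a two-torus of equilibria with a block triangular Jacobian. Apart from the two phase zeros, its eigenvalues have negative real part. The torus is asymptotically stable, so the network has a trap.

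*Equal dispersion ratios.* Let $c_1=c_2$, and suppose that $f(0,B_1)<h(0,B_1)$ for some $B_1\in(0,B_*)$. Then $p=q$, $\nu=0$ and $n=6$. Take $\mu$ so small that $\rho^2>B_1$, and put $\omega=e^{2\pi i/3}$. Below, $f,g,h,G$ are evaluated at $(0,B_1)$.

No ground is needed. Inside the hexagon place three centres $l=0,1,2$ and a hub $*$, all at level 2. For a large number $R$, join centre $l$ to reservoir vertex $2l$ with rate $r$, and to the hub with rate $\sigma$, where

$$
r=(R-1+g)\sqrt{B_1}/\rho,\qquad \sigma=R-r>0 .
$$

The hub has rate $\tau/3$ to each centre. It has rate $(1-\tau+\tau\sigma\theta)/3$ to each odd reservoir vertex, and these three inputs cancel. The network is planar. For all $\tau$ and $\theta$, it has the equilibrium $z_l=\sqrt{B_1}\,\omega^l$, $z_*=0$.

Put $D=R-1+h$. At $\tau=0$ each centre is stable. Its $u$ eigenvalue is $-p(R-1+f)$, and its $v$ block has trace $-2D$ and determinant $|p|^2(D^2-G^2)>0$. The matrix $M_v$, acting on pairs $(\eta,\tilde\eta)$, preserves the subspace

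$$
\eta_l=x,\qquad \tilde\eta_l=\bar\omega^{2l}\tilde x,\qquad \eta_*=y,\qquad\tilde\eta_*=0 .
$$

One of its two small eigenvalues belongs to this subspace, and the other is the complex conjugate. At $\tau=0$, the null vector with $y=1$ satisfies $Dx+G\tilde x=\sigma$ and $Gx+D\tilde x=0$. Hence (15) holds again, with

$$
1/\chi_u=R-1+f,\qquad 1/\chi_v=D-G^2/D .
$$

Since $f<h$, inequality (16) holds for large $R$.

The bifurcation argument now applies to the hub. Only the bound on $\zeta$ needs a different justification. By symmetry, $\zeta_l=\omega^l\zeta_0$ and $\zeta_*=0$. On this subspace the Jacobian is invertible and independent of $\tau$. So (17) holds and there is a trap. The Lemma now gives the following.

**Theorem 2.** *Let the kinetics satisfy (2) and (4), and suppose that (3) fails. Then for $m=2$ and for $m=3$ there are a domain and a nonempty open set of data in $Y$ whose solutions of (1) are global and bounded, with*

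$$
\liminf_{t\to\infty}\|u(t)\|>0,\qquad\liminf_{t\to\infty}\|v(t)\|>0 .
$$

### D. Summarizing remarks

If $f-h$ is strictly increasing in $A$, then (3) implies (6). The two theorems are then complementary.

**Corollary.** *Let $m=2$ or $3$. For potential kinetics satisfying (2), with $f-h$ strictly increasing in $A$, death of $u$ is universal if and only if (3) holds.*

The inequality $f\ge h$ also has a local meaning for arbitrary kinetics and dispersion, on a torus or on $\mathbb R^m$. Consider a plane wave of $v$ with wavevector $\mathbf k\neq0$ and intensity $B$, so that $g(0,B)=1-k^2$. The sidebands $2\mathbf k$ and $\mathbf 0$ are governed by (11) with $d_+=3k^2$ and $d_-=-k^2$. If $m_1,m_2$ are the diagonal entries, the eigenvalues are

$$
\tfrac12(m_1+m_2)\pm\sqrt{\tfrac14(m_2-m_1)^2+|q|^2G^2}.
$$

We have $\mathrm{Re}(m_2-m_1)>0$, and $\mathrm{Re}\sqrt w=\sqrt{(|w|+\mathrm{Re}\,w)/2}$ for any complex $w$. So one eigenvalue has real part greater than $\mathrm{Re}\,m_2=1-h(0,B)$.

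Every linearly stable plane wave therefore has $h(0,B)>1$. Small perturbations of $u$ grow at a rate of at most $1-f(0,B)$. Thus, if $f(0,B)\ge h(0,B)$ on $[0,B_*]$, no linearly stable plane wave of $v$ can be invaded by $u$, whatever the values of $c_1$ and $c_2$.

## III. Examples of amplitude death

We consider the three families used in [3], written in the scaled variables of (1).

*a. Cubic kinetics.* Let $f=A+\alpha_1B$ and $g=\alpha_2A+B$ with $\alpha_1,\alpha_2>0$. These kinetics are potential, with $(w_1,w_2)=(\alpha_2,\alpha_1)$ and

$$
W=\tfrac12\alpha_2A^2+\alpha_1\alpha_2AB+\tfrac12\alpha_1B^2,\qquad f-h=(1-\alpha_2)A+(\alpha_1-2)B .
$$

The Corollary settles the case $\alpha_2<1<\alpha_1$. For the other cases, use a network with one vertex, on which

$$
\dot A=2A(1-A-\alpha_1B),\qquad \dot B=2B(1-\alpha_2A-B).
$$

If $\alpha_2>1$, the state $(A,B)=(1,0)$ is asymptotically stable. If $\alpha_1,\alpha_2<1$, the positive equilibrium is asymptotically stable. In both cases the Lemma gives an open set of data for which $u$ survives. This completes the classification.

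**Theorem 3.** *Let $m=2$ or $3$, and let the kinetics be cubic with positive $\alpha_1,\alpha_2\neq1$. Death of $u$ is universal if and only if*

$$
\frac{\hat a}{a}=\frac{\hat b}{b},\qquad \alpha_1\ge2,\qquad\alpha_2<1 .
$$

The gap between the thresholds 1 and 2 is already visible on a ring. Let $1<\alpha_1<2$ and $\alpha_1\alpha_2<1$, and fix $c_2$. On a ring of length $2\pi/k$, with $k^2=1-1/\alpha_1$, take the plane wave of $v$ with wavenumber $k$. It has $G=1/\alpha_1>k^2$.

The sidebands have $d_\pm=(l^2\pm2l)k^2\ge-k^2$ for integers $l\ge1$. The diagonal entries of (11) thus have real parts at most $k^2-G<0$. Their imaginary parts differ by $2|c_1l^2k^2+c_2G|$. For large $|c_1|$, the eigenvalues lie within $O(1/|c_1|)$ of the diagonal entries, uniformly in $l$. All sidebands are then stable. The nonconstant modes of $u$ decay, and its constant mode is neutral.

Now increase $k$ slightly, shortening the ring accordingly. There is an exact solution with uniform $u$, a plane wave $v$, and

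$$
A=\frac{1-\alpha_1(1-k^2)}{1-\alpha_1\alpha_2}>0,\qquad B=\frac{1-A}{\alpha_1}.
$$

Its uniform amplitude perturbations have trace $-2(A+B)$ and determinant $4AB(1-\alpha_1\alpha_2)>0$. The other Fourier blocks remain stable, by continuity for bounded $l$ and by diffusion for large $l$. The two wavefunctions therefore coexist stably, although (2) holds.

*b. Cubic-quintic kinetics.* Let

$$
f=A+\alpha_1B+\beta_{11}A^2+\beta_{12}B^2,\qquad g=\alpha_2A+B+\beta_{21}A^2+\beta_{22}B^2,
$$

with $\alpha_j>0$ and $\beta_{jk}\ge0$, and suppose that (2) holds. By Theorem 2, universal death requires $c_1=c_2$ and

$$
\alpha_1\ge2+\max\{0,(3\beta_{22}-\beta_{12})B_*\},\qquad\text{where } B_*+\beta_{22}B_*^2=1 .
$$

If $\beta_{12}=\beta_{21}=0$, $\alpha_2<1$ and $m=2$, the Corollary shows that these conditions are also sufficient. The exact condition on $\alpha_1$ is then $\alpha_1\ge2+3\beta_{22}B_*$, while (2) gives only $\alpha_1>1+\beta_{22}B_*$.

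*c. Saturable kinetics.* Divide both cubic functions by $(1+s(A+B)^n)^{1/n}$, where $0<s<1$ and $n$ is a positive integer. On $A=0$,

$$
f=\alpha_1g,\qquad h=\left(1+\frac1{1+sB^n}\right)g .
$$

Criterion (2) is $\alpha_1>1$, whereas $f\ge h$ on $[0,B_*]$ is equivalent to $\alpha_1\ge2$. Theorem 2 gives coexistence on a suitable domain for every $\alpha_1\in(1,2)$, and for every $\alpha_1>1$ when $c_1\ne c_2$. For $\alpha_1\ge2$, stable plane waves cannot be invaded. These kinetics are not potential, so Theorem 1 does not apply to them.

## IV. Discussion

The criterion of [3] tests the spatially uniform state of the surviving wavefunction. A criterion valid for generic data must test every stable state, including those with phase gradients or zeros. This replaces $g$ by $h=\partial_B(Bg)$. For cubic kinetics it brings in the familiar factor of two by which a wave suppresses other modes of its own field more strongly than itself. Theorem 1 turns this factor into a global result. It also confirms, for the full equations, the suggestion in [3] that $N-1$ of $N$ wavefunctions can die.

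Theorem 2 shows that the restriction to equal dispersion ratios cannot be removed. Unlike the dumbbell constructions of [7,8], it applies even when every spatially uniform solution with $v\ne0$ has $u\to0$. For large XPM, the mechanism is that greater loss at the centre leads to smaller effective loss at a leaf. It resembles the loss-induced revival of lasing in coupled resonators [17].

Estimate (8) also applies to $u$ itself along any bounded solution of (1) on a domain or torus. A nonzero wavefunction therefore never vanishes in finite time, and the finite-time death reported numerically in [3,4] should be read as decay below the numerical resolution.

We have not classified the marginal lines $\alpha_1=1$ and $\alpha_2=1$, or proved a global sufficient condition for kinetics without a potential. Nor do we prove death in the chaotic regime simulated in [3], where $c_1\ne c_2$. By Theorem 2, a guarantee of death for generic data in that regime must use the dimension or geometry of the domain.
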